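# Thresholdless scalarization of magnetized Kerr–Newman black holes induced by parity-violating and parity-preserving interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the onset of spontaneous scalarization of magnetized Kerr–Newman black holes, for a scalar field coupled to any combination of the electromagnetic Chern–Simons, gravitational Chern–Simons and Gauss–Bonnet invariants. Numerical evolutions inside a reflecting wall have given finite critical couplings. We prove, in the decoupling limit, that without the wall the critical coupling is exactly zero, for both signs of the coupling and every nonzero magnetic field. The only nontrivial exception is a pure gravitational Chern–Simons coupling on the subfamily $Q=-aMB$. The instability is supported by the flux tube around the axis, which acts as a two-dimensional potential well. We derive sharp asymptotic laws for the growth rate and for the threshold restored by a wall or a scalar mass. For a wall of radius $R$, the threshold generically falls as $1/\ln R$ in the Chern–Simons channels, and it falls as $1/\sqrt{\ln R}$ on both Gauss–Bonnet branches. The coefficients are exact in the charge, spin and magnetic field.

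## I. Introduction

A black hole scalarizes when a nonminimal coupling makes the effective mass squared of a scalar field sufficiently negative [1,2]. For an isolated black hole this requires a finite coupling strength, and a basic question is how an external magnetic field changes that threshold.

Two approaches have been used. Annulli, Herdeiro and Radu [3] and Hod [4] examined the sign of the Gauss–Bonnet (GB) invariant near the horizon. For the Schwarzschild–Melvin black hole it becomes negative there only when $BM>0.971$. Time evolutions on the magnetized Reissner–Nordström (MRN) spacetime gave finite thresholds for the gravitational Chern–Simons (CS) coupling [5] and the Maxwell coupling [6].

The closest work is that of Lin, Zhu, Zhang and Zhang [7], who compared three channels by evolving axisymmetric perturbations with a Dirichlet outer boundary. For $M=1$, $Q=0.5$ and $B=0.1$ they found $\alpha_c\simeq3.765$ (electromagnetic CS), $7.892$ (gravitational CS), $-0.6995$ (GB$^+$) and $312$ (GB$^-$).

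That boundary condition was motivated by the magnetic confinement found by Brito, Cardoso and Pani [8]. The confining potential, however, is proportional to the square of the azimuthal number $m$ [8,9], so it does not act on axisymmetric perturbations. The threshold of the untruncated spacetime has therefore remained undetermined.

Here we show that this threshold vanishes, and we find how it is approached as the wall recedes. We also include spin and mixed couplings. The underlying idea is Simon's result that a weak, nonzero two-dimensional potential with nonpositive integral always binds, with exponentially small binding energy [10]. The sensitivity of scalarization to the shape of the source was pointed out in Ref. [11], and a massive scalar on the Melvin universe without a black hole was studied in Ref. [12]. Our contributions are the exact evaluation of the relevant integrals, and matching upper and lower bounds on the full black hole exterior.

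Section II introduces the model and computes the invariants along the axis. Section III proves the two bounds, Sec. IV gives the thresholds and growth rates, and Sec. V concludes. We use $G=c=4\pi\epsilon_0=1$, and set $M=1$ in estimates and logarithms.

## II. Scalarization model in the magnetized Kerr–Newman background

### A. Action and scalar field equation

We take the model of Ref. [7] and allow a bare mass $\mu\ge0$:

$$
\mathcal L_\phi=-\tfrac12(\nabla\phi)^2-\tfrac12\mu^2\phi^2-f(\phi)\,\mathcal I,\qquad 
\mathcal I=\lambda F\tilde F+\vartheta R\tilde R+\varrho\,\mathcal G .
\tag{1}
$$

The invariants are normalized as in that paper, with $f'(0)=0$ and $f''(0)=\alpha$. A single channel means that one of $\lambda,\vartheta,\varrho$ equals one and the others vanish. Perturbations of $\phi=0$ obey $\Box\phi=(\mu^2+\alpha\mathcal I)\phi$.

### B. Background and invariant sources

The magnetized Kerr–Newman solution [13–15] is

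$$
ds^2=H\Big[-\frac{\Sigma\Delta}{\mathcal A}dt^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2\Big]+\frac XH(d\varphi-\Omega\,dt)^2,
\tag{2}
$$

where

$$
\begin{gathered}
\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2Mr+a^2+Q^2,\\
\mathcal A=(r^2+a^2)^2-\Delta a^2\sin^2\theta,\qquad X=\mathcal A\sin^2\theta/\Sigma .
\end{gathered}
$$

The magnetic field enters through $H=|\Lambda|^2$, with $\Lambda=1+B\Phi+B^2\mathcal E/4$ and

$$
\begin{aligned}
\Phi&=Q\,\frac{a-ir\cos\theta}{r+ia\cos\theta},\\
\mathcal E&=(r^2+a^2)\sin^2\theta+Q^2\cos^2\theta-2iMa\cos\theta\,(3-\cos^2\theta)
+2a\sin^2\theta\,\frac{Ma\sin^2\theta+iQ^2\cos\theta}{r+ia\cos\theta}.
\end{aligned}
$$

With $\Omega_0=a(2Mr-Q^2)/\mathcal A$, the dragging function satisfies

$$
\begin{aligned}
\partial_r\Omega&=H\partial_r\Omega_0+\frac{2\sin\theta}{X}\,\mathrm{Im}(\bar\Lambda\partial_\theta\Lambda),\\
\partial_\theta\Omega&=H\partial_\theta\Omega_0-\frac{2\Delta\sin\theta}{X}\,\mathrm{Im}(\bar\Lambda\partial_r\Lambda).
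\end{aligned}
\tag{3}
$$

In the orthonormal frame of Eq. (2), the Maxwell field is

$$
\mathbf B+i\mathbf E=\frac{(\partial_\theta\hat\Phi,\,-\sqrt\Delta\,\partial_r\hat\Phi,\,0)}{\sqrt{\Sigma X}},\qquad 
\hat\Phi=\frac2B-\frac{2/B+\Phi}{\Lambda},
\tag{4}
$$

and $F\tilde F=-4\,\mathbf E\cdot\mathbf B$. Setting $a=0$ gives the MRN background of Ref. [7].

We assume $B\ne0$ and $a^2+Q^2<M^2$, so that $1<r_+\le2$. The invariants are regular on the horizon and on the axis. Put $\rho=r\sin\theta$. Since $\mathrm{Re}\,\Lambda=|1+B\Phi/2|^2+B^2X/4$ and $\Delta\le r^2+a^2$, the exterior satisfies

$$
\mathcal A/\Delta\ge\Sigma\ge r^2,\qquad B^4\rho^4/16\le H\le C(1+\rho)^4 .
\tag{5}
$$

Throughout, $C$ and $c$ are positive constants that depend only on the background and on $\lambda,\vartheta,\varrho$.

The invariants decay as $r\to\infty$ at fixed $\theta\neq0,\pi$, but in general not at fixed $\rho$. To describe the latter limit, define

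$$
\begin{gathered}
q=BQ,\qquad n=B(Q+aMB),\qquad w_0=1+q^2/4,\qquad w=w_0+B^2\rho^2/4,\\
\zeta=w+in,\qquad h=w^2+n^2,\qquad h_0=w_0^2+n^2 .
\end{gathered}
$$

In the northern hemisphere $\Phi\to-iQ$ and $\Lambda\to\bar\zeta$. Equation (3) then gives $\partial_r\Omega\to nB^2$ and $r^{-1}\partial_\theta\Omega\to0$. The limiting geometry, which we call the tube, has the coframe

$$
e^0=\sqrt h\,dt,\quad e^1=\sqrt h\,dz,\quad e^2=\frac{dw}{\sqrt U},\quad 
e^3=\sqrt U\Big(\frac{2\,d\varphi}{B^2}-2nz\,dt\Big),
\tag{6}
$$

where $U=B^2(w-w_0)/h$. It belongs to the electromagnetic swirling family [16].

Let a prime denote $d/dw$, and set $b_1=w\sqrt U/h$, $b_2=(\sqrt U)'$ and $b_3=n\sqrt U/h$. The connection forms are

$$
\begin{aligned}
\omega^0{}_2&=b_1e^0,&\omega^1{}_2&=b_1e^1,&\omega^3{}_2&=b_2e^3,\\
\omega^0{}_1&=b_3e^3,&\omega^0{}_3&=b_3e^1,&\omega^1{}_3&=b_3e^0 .
\end{aligned}
$$

With $e^{ij}=e^i\wedge e^j$, the curvature forms are

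$$
\begin{aligned}
R^{01}&=K_1e^{01}+2Je^{23},&R^{02}&=K_3e^{02}+Je^{13},&R^{03}&=K_3e^{03}-Je^{12},\\
R^{23}&=K_2e^{23}-2Je^{01},&R^{13}&=K_3e^{13}-Je^{02},&R^{12}&=K_3e^{12}+Je^{03}.
\end{aligned}
$$

Here $K_1=U(3n^2-w^2)/h^2$, $K_2=-U''/2$, and

$$
K_3+iJ\equiv\Psi=-\frac Y\zeta,\qquad Y=\frac{U'}2+\frac{inU}{h}=\frac{B^2(2w_0-\bar\zeta)}{2h\zeta}.
$$

Substituting $U$ gives $K_{1,2}=-2K_3\mp\eta$, with $\eta=B^2w_0/h^2$. The invariants of the northern tube are therefore

$$
\begin{aligned}
\mathcal G&=8(K_1K_2+2K_3^2-6J^2)=48\,\mathrm{Re}\,\Psi^2-8\eta^2,\\
R\tilde R&=16J(K_1+K_2-2K_3)=-48\,\mathrm{Im}\,\Psi^2,\\
F\tilde F&=2B^2\,\mathrm{Im}\big[(1+iq/2)^2\zeta^{-4}\big],
\end{aligned}
\tag{7}
$$

where the last line follows from Eq. (4). In the southern tube the two CS invariants change sign.

For $q=n=0$, Eq. (7) reproduces the Melvin GB invariant of Ref. [12]. For $a=0$ and small $q$, it gives $F\tilde F\simeq-6QB^3$ on the axis, as does the vector potential in Ref. [7]. (The series printed there gives this value if the sign of its $\cos2\theta$ term is reversed, which appears to be a misprint.)

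### C. Linear perturbation and effective mass

Since $\sqrt{-g}=H\Sigma\sin\theta$, an axisymmetric perturbation satisfies

$$
\frac{\mathcal A}{\Delta}\partial_t^2\phi=\partial_r(\Delta\partial_r\phi)+\frac{\partial_\theta(\sin\theta\,\partial_\theta\phi)}{\sin\theta}-(\mu^2\Sigma H+\alpha r^2V)\phi,
\qquad V=\frac{\Sigma H\mathcal I}{r^2}.
\tag{8}
$$

For $\alpha=\mu=0$ this equation does not contain $B$, so there is no magnetic wall in this sector.

Let $\sigma=\operatorname{sgn}\cos\theta$. Using the invariants (7), define the tube potentials

$$
v_\sigma(\rho)=h\,(\sigma\lambda F\tilde F+\sigma\vartheta R\tilde R+\varrho\,\mathcal G).
$$

**Lemma.** Everywhere outside the horizon,

$$
|V|\le\frac{C}{(1+\rho)^4},\qquad |V-v_\sigma(\rho)|\le\frac{C}{r(1+\rho)^3}.
\tag{9}
$$

*Proof.* We treat three regions.

(i) For $\rho\ge4$, say that a function has order $j$ if its product with $\rho^{-j}$ is smooth in $(\theta,1/\rho)$ on the closed rectangle $[0,\pi]\times[0,1/4]$. Because $1/r=\sin\theta/\rho$, the functions $\Delta/r^2$, $\Sigma/r^2$, $\mathcal A/r^4$, $X/\rho^2$ and $H/\rho^4$ are smooth and positive on this rectangle. The operators

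$$
\partial_r=\sin\theta\,\partial_\rho,\qquad r^{-1}\partial_\theta|_r=\cos\theta\,\partial_\rho+\rho^{-1}\sin\theta\,\partial_\theta|_\rho
$$

lower the order by one. The frame derivatives $e_1,e_2$ of Eq. (2) carry an extra factor $H^{-1/2}$, so they lower it by three.

The structure functions of the frame are of two kinds. The first are the frame derivatives of the logarithms of the four coframe coefficients, and they have order $-3$. The second are $H^{-1}(X\mathcal A/\Sigma\Delta)^{1/2}e_i(\Omega)$. These also have order $-3$, because $\partial_r\Omega$ and $r^{-1}\partial_\theta\Omega$ have order $2$ by Eq. (3).

The frame components of the Riemann tensor thus have order $-6$. Those of the Maxwell field have order $-4$, by Eq. (4). Hence $\rho^4V$ is smooth on the rectangle. At $\theta=0,\pi$ the structure functions reduce to those of the tubes, so $V=v_\pm$ there. The mean value theorem gives $|V-v_\sigma|\le C\rho^{-4}\sin\theta=C/(r\rho^3)$.

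(ii) For $\rho\le4$ and $r\ge8$, use the variables $\rho$ and $\epsilon=1/r$. Then $\cos\theta=\sigma\sqrt{1-\rho^2\epsilon^2}$, $\partial_r=\epsilon(\rho\partial_\rho-\epsilon\partial_\epsilon)$ and $r^{-1}\partial_\theta=\cos\theta\,\partial_\rho$. The same formulas show that $\rho^jV$ is smooth on $[0,4]\times[0,1/8]$ for some integer $j\geq0$.

Regularity on the axis forces the first $j$ Taylor coefficients in $\rho$ to vanish for $\epsilon>0$, and hence also for $\epsilon=0$. Thus $V$ itself is smooth on this rectangle, and $|V-v_\sigma|\le C\epsilon$.

(iii) The remaining region $r_+\le r\le8$ is compact, and $V$ is bounded there. ∎

Two integrals of $v_\sigma$ will control the instability. The first can be evaluated in closed form. With $Z=B^2(w-w_0)/\zeta^2$, direct calculation gives

$$
Y'=2\Psi-\eta,\qquad Z+2inY=h(2\Psi+\eta),\qquad YZ'=2h\Psi^2 .
$$

These identities imply

$$
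h(\mathcal G-iR\tilde R)=\mathcal K',\qquad \mathcal K=8Y(Z+inY).
\tag{10}
$$

The function $\mathcal K$ vanishes at infinity, and $\mathcal K(w_0)=2inB^4/h_0^2$ is purely imaginary. The GB contribution therefore integrates to zero. Using also $h/\zeta^4=-(w/\zeta^2)'$ and $\rho\,d\rho=2\,dw/B^2$, we obtain

$$
\int_0^\infty v_\sigma\,\rho\,d\rho=\sigma P,\qquad 
P=\frac{-2\lambda w_0(2w_0+qn)(2n-qw_0)+4\vartheta nB^2}{h_0^2}.
\tag{11}
$$

The second integral is

$$
S_\sigma=\int_0^\infty k_\sigma^2\,\frac{d\rho}\rho,\qquad 
k_\sigma(\rho)=\begin{cases}\ \ \int_0^\rho v_\sigma(s)\,s\,ds,&\rho<1,\\[2pt] -\int_\rho^\infty v_\sigma(s)\,s\,ds,&\rho>1,\end{cases}
\tag{12}
$$

and we put $S=\max(S_+,S_-)$. When $P=0$, the dividing point $\rho=1$ is immaterial.

We have $S=0$ precisely when $v_+\equiv v_-\equiv0$. This requires $\varrho=0$, because $v_++v_-=2\varrho h\mathcal G$ and $h\mathcal G\simeq12B^4/w^4$ at large $w$. If $n\ne0$, the rational functions $hF\tilde F$ and $hR\tilde R$ have poles of orders three and five at $w=-in$, so they are linearly independent. If $n=0$, they equal $2qB^2/w^2$ and $0$. Consequently

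$$
S=0\quad\Longleftrightarrow\quad \varrho=0,\quad Q=-aMB,\quad \lambda Q=0 .
\tag{13}
$$

In this case $P=0$ as well. For $Q=a=0$ both CS invariants vanish everywhere. The only nontrivial case of Eq. (13) is thus the pure gravitational CS coupling with $Q=-aMB\ne0$.

## III. Scalarization dynamics in magnetized Kerr–Newman black holes

We allow a Dirichlet wall at $r=R\le\infty$. Equation (8) has the form $\partial_t^2\phi=-\mathcal O\phi$, where $\mathcal O$ is symmetric for the measure $(\mathcal A/\Delta)\sin\theta\,dr\,d\theta$ and is bounded below by $-|\alpha|\sup|V|$. We use its Friedrichs extension. This gives the ordinary Cauchy evolution, since the horizon and infinity lie at infinite tortoise distance. The growth rate $\Gamma\ge0$ is defined by $\Gamma^2=\max(0,-\inf\operatorname{spec}\mathcal O)$.

By the variational principle, $\Gamma\le\gamma$ if and only if

$$
\mathcal Q[\phi]=\int_{r_+}^R\!dr\!\int_0^\pi\!\sin\theta\,d\theta\,\Big[\Delta\phi_r^2+\phi_\theta^2+\Big(\gamma^2\frac{\mathcal A}\Delta+\mu^2\Sigma H+\alpha r^2V\Big)\phi^2\Big]\ge0
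\tag{14}
$$

for every compactly supported axisymmetric $\phi$. Since $\mathcal Q$ is affine in $\alpha$, this holds on a closed interval containing $\alpha=0$. We write $\alpha_c$ for either endpoint. For $\gamma=0$ the endpoints are the scalarization thresholds.

The wall, the rate $\gamma$ and the mass will enter through the single length

$$
L=\min\{R,\ \gamma^{-1},\ \mu^{-1/3}\}.
\tag{15}
$$

In this section $|\alpha|$ is small and $L\ge r_+$.

We first compare a hemisphere of radius $r$ with the cross section of the tube. On the hemisphere, $r^2V\sin\theta\,d\theta=V\rho\,d\rho/|\cos\theta|$. By Eq. (9) and the inequality $1/|\cos\theta|-1\le\rho^2/(r^2|\cos\theta|)$, this measure differs from $v_\sigma\rho\,d\rho$ by $O(1/r)$ in total variation.

Let $N_r$ be its total integral. Define $k_r$ from it as in Eq. (12), with the equator in place of infinity, and put $S_r=\int k_r^2\,d\theta/\sin\theta$. Then $|k_r-k_\sigma|\le C/r$, and

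$$
|k_r|,|k_\sigma|\le C\min(\rho^2,\rho^{-2}),\qquad N_r=\sigma P+O(1/r),\qquad S_r=S_\sigma+O(1/r).
\tag{16}
$$

### A. A sufficient condition for stability

Since $\Delta\ge(r-r_+)^2$, Hardy's inequality gives $\int\Delta\phi_r^2\,dr\ge\frac14\int\phi^2dr$. By Eq. (5), $\mathcal Q\ge0$ follows if on every hemisphere

$$
\mathcal J=\int\big[\phi_\theta^2+(W+\alpha r^2V)\phi^2\big]\sin\theta\,d\theta\ge0,\qquad 
W=\frac14+\gamma^2r^2+\frac{\mu^2B^4r^2\rho^4}{16}.
$$

Measure $\theta$ from the pole of that hemisphere. Let $\phi_1$ be the value of $\phi$ at $\rho=1$. Put $y=\sin\theta\,\phi_\theta$, and use the inner product $\langle f,g\rangle=\int fg\,d\theta/\sin\theta$. Integration by parts gives

$$
\int r^2V\phi^2\sin\theta\,d\theta=N_r\phi_1^2-2\phi_1\langle k_r,y\rangle-2\langle k_r(\phi-\phi_1),y\rangle .
\tag{17}
$$

The Cauchy–Schwarz inequality gives $|\phi-\phi_1|^2\le(|\ln\rho|+\ln2)\|y\|^2$. By Eq. (16), the last term of Eq. (17) is then bounded in magnitude by $C\|y\|^2$.

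Now put $\ell=\min(r,L)$ and consider the band $\ell/r_+\le\rho\le\ell$. On this band $\int\sin\theta\,d\theta\ge c\ell^2/r^2$, which implies $\int W\sin\theta\,d\theta\ge c$. Indeed, if $r\le L$ the term $1/4$ suffices. If $r>L$, then $\gamma L=1$ or $\mu L^3=1$, and one of the other two terms suffices.

Let $\phi_2$ be the value of $\phi$ at a point $\rho_2$ of the band where $\phi^2$ is smallest. With $\delta=1-C|\alpha|$, we have

$$
\mathcal J\ge\delta\|y\|^2-2\alpha\phi_1\langle k_r,y\rangle+\alpha N_r\phi_1^2+c\,\phi_2^2 .
$$

Let $\mathbf 1$ be the indicator function of $1\le\rho\le\rho_2$. It satisfies

$$
\langle\mathbf 1,y\rangle=\phi_2-\phi_1,\qquad \|\mathbf 1\|^2\le\ln2\ell,\qquad |\langle k_r,\mathbf 1\rangle|\le C .
$$

Add the vanishing quantity $2\tau\phi_1(\langle\mathbf 1,y\rangle-\phi_2+\phi_1)$ to the lower bound, and complete the squares in $y$ and $\phi_2$. This gives

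$$
\mathcal J\ge\phi_1^2\Big[2\tau+\alpha N_r-\frac{\tau^2}c-\frac{\|\alpha k_r-\tau\mathbf 1\|^2}{\delta}\Big].
$$

Choose $\tau=(\ln2\ell+1/c)^{-1}$. Then $\tau^2(\|\mathbf 1\|^2+1/c)\le\tau$. Also $1/r\le C\tau$, so the errors in Eq. (16) contribute at most $C|\alpha|\tau$. Hence

$$
\mathcal J\ge\phi_1^2\big[(1-C|\alpha|)\tau-|P\alpha|-(1+C|\alpha|)S\alpha^2\big].
$$

Since $\ell\le L$, we conclude that

$$
|P\alpha|+S\alpha^2\le\frac{1-C|\alpha|}{\ln L+C}\quad\Longrightarrow\quad\mathcal Q\ge0 .
\tag{18}
$$

If $P=S=0$, the argument gives $\mathcal Q\ge0$ for all sufficiently small $|\alpha|$, even when $L=\infty$.

### B. A sufficient condition for instability

Let $L$ be large and finite, and now put $\ell=L/4$. If $P\ne0$, choose the hemisphere with $\sigma P\alpha<0$. If $P=0$, choose one with $S_\sigma=S$.

We use the trial function $\phi=\chi(r/L)\,u(\rho)$ on this hemisphere, where $\chi$ is a fixed smooth bump supported in $(1/2,1)$. The profile $u$ vanishes for $\rho\ge\ell$, and for $\rho<\ell$ it is defined by

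$$
u(1)=1,\qquad y\equiv\rho\,u_\rho=\alpha k_\sigma-\tau\mathbf 1_{[1,\ell]},\qquad 
\tau=\frac{1+\alpha\int_1^\ell k_\sigma\,d\rho/\rho}{\ln\ell}.
$$

This choice gives $u(\ell)=0$ and $\tau=[1+O(\alpha)]/\ln\ell$. The profile is uniformly bounded, and on $[1,\ell]$ it obeys $|u|\le\tau\ln(\ell/\rho)+C|\alpha|\rho^{-2}$.

On the support of $\phi$ we have $\sin\theta\le1/2$. The coefficients $\gamma^2\mathcal A/\Delta$ and $\mu^2\Sigma H$ are bounded there, by Eqs. (5) and (15). Divide $\mathcal Q$ by $\int\chi^2dr$. The radial, $\gamma$ and $\mu$ terms then contribute at most

$$
\frac C{L^2}\int_0^\ell(u^2+y^2)\,\rho\,d\rho\le\frac C{(\ln L)^2}.
$$

The angular and potential terms contribute at most $E_\sigma[u]+C/L$, where

$$
E_\sigma[u]=\int_0^\infty(u_\rho^2+\alpha v_\sigma u^2)\,\rho\,d\rho .
$$

Integrate by parts as in Eq. (17), now with the measure $d\rho/\rho$ on $(0,\ell)$. This gives

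$$
E_\sigma[u]=\|y-\alpha k_\sigma\|^2-\alpha^2\|k_\sigma\|^2+\sigma P\alpha+O(|\alpha|\,\|y\|^2).
$$

Here $\|y-\alpha k_\sigma\|^2=\tau^2\ln\ell$ and $\|k_\sigma\|^2=S_\sigma+O(\ell^{-4})$. Moreover, $\|y\|^2\le2\tau^2\ln\ell+2\alpha^2S_\sigma$. Collecting terms, we find

$$
|P\alpha|+(1-C|\alpha|)S_\sigma\alpha^2>\frac{1+C|\alpha|+C/\ln L}{\ln L}\quad\Longrightarrow\quad\mathcal Q[\phi]<0 .
\tag{19}
$$

The same construction gives a bound at arbitrary coupling. Take $R=\infty$ and $\mu=0$, keep any compactly supported profile $u$ fixed, and send the support of $\chi$ to infinity by scaling. The Rayleigh quotient of $\mathcal O$ converges to that of the tube, so

$$
\Gamma^2\ge-\frac{E_\sigma[u]}{\int_0^\infty u^2\rho\,d\rho}.
\tag{20}
$$

By density, this holds for every radial $u\in H^1(\mathbb R^2)$.

## IV. Analytical results

Conditions (18) and (19) agree at leading order, which yields our main result.

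**Theorem.** Let $B\ne0$ and $a^2+Q^2<M^2$, and suppose that the parameters are not in the exceptional set (13).

(a) As $L\to\infty$, both endpoints $\alpha_c$ satisfy

$$
\frac1{|\alpha_c|}=\begin{cases}|P|\ln L+O(1),&P\ne0,\\[2pt] \sqrt{S\ln L}+O(1),&P=0.\end{cases}
\tag{21}
$$

Taking $L=R$ gives the threshold of a massless field inside a wall. Taking $L=\mu^{-1/3}$ gives that of a light field without a wall.

(b) For a massless field without a wall, $\Gamma>0$ for every $\alpha\ne0$. As $\alpha\to0$,

$$
\ln\frac1\Gamma=\begin{cases}1/|P\alpha|+O(1),&P\ne0,\\[2pt] 1/(S\alpha^2)+O(1/|\alpha|),&P=0.\end{cases}
\tag{22}
$$

(c) In the setting of (b), let $\phi(0)=\phi_0$ and $\partial_t\phi(0)=0$, where $\phi_0\ge0$ is nonzero, axisymmetric and square integrable. In the inner product for which $\mathcal O$ is self-adjoint,

$$
\lim_{t\to\infty}t^{-1}\ln\big(\phi_0,\phi(t)\big)=\Gamma .
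$$

In the exceptional set, by contrast, $\Gamma=0$ for all sufficiently small $|\alpha|$.

*Proof.* Write $T$ for the leading term on the right of Eq. (21). For a sufficiently large constant $K$ and all large $L$, condition (18) holds at $|\alpha|=1/(T+K)$ and condition (19) holds at $|\alpha|=1/(T-K)$. This is true for either sign of $\alpha$, and proves (a).

For (b), take $L=1/\gamma$. The interval on which $\Gamma\le\gamma$ shrinks to $\{0\}$ as $\gamma\to0$, so $\Gamma>0$ whenever $\alpha\ne0$. Moreover, $\Gamma^2\le|\alpha|\sup|V|$ tends to zero with $\alpha$. The coupling $\alpha$ lies inside the interval for $\gamma=\Gamma$ and outside it for $\gamma=\Gamma/2$. Applying Eq. (21) to both values gives Eq. (22).

For (c), note that $e^{-t\mathcal O}$ is positivity improving, since $\mathcal O$ is an elliptic Schrödinger operator with bounded potential on a connected manifold. For such a semigroup, the support of the spectral measure $\nu$ of any nonzero nonnegative vector reaches the bottom of the spectrum [17]. The claim follows from $(\phi_0,\phi(t))=\int\cos(t\sqrt x)\,d\nu(x)$. The part $x\ge0$ is bounded, and for $x<0$ the integrand is $\cosh(t\sqrt{-x})$.

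The statement about the exceptional set was proved after Eq. (18). ∎

Part (c) covers the $l=m=0$ Gaussian data of Ref. [7]. For compactly supported data it also shows that the field grows in the region where it started, however close to the black hole that region is.

### A. Parity-violating scalarization

For the MRN black hole, $n=q$ and $h_0=1+\frac32q^2+\frac1{16}q^4$. Equation (11) becomes

$$
P_{F\tilde F}=-\frac{4q\,(1+\frac34q^2)(1-\frac1{16}q^4)}{h_0^2},\qquad P_{R\tilde R}=\frac{4QB^3}{h_0^2}.
\tag{23}
$$

The two tubes contribute with opposite signs, so one of them is attractive for either sign of $\alpha$. For a fixed weak field and $R\to\infty$,

$$
|\alpha_c|\simeq\frac1{4|BQ|\ln R}\quad(F\tilde F),\qquad |\alpha_c|\simeq\frac1{4|B^3Q|\ln R}\quad(R\tilde R).
$$

These expressions decrease with $B$ and favor the electromagnetic channel, as do the thresholds of Ref. [7]. The decrease does not persist to strong fields, because neither $|P|$ in Eq. (23) is monotonic in $B$. At $|q|=2$, for example, $P_{F\tilde F}$ vanishes and the second line of Eq. (21) applies.

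Spin can replace charge. For $Q=0$ we have $n=aMB^2$, with $P_{F\tilde F}=-8n/(1+n^2)^2$ and $P_{R\tilde R}=4nB^2/(1+n^2)^2$.

The instability can be fast below the published threshold. Consider the $F\tilde F$ channel at the benchmark of Ref. [7], where $q=n=1/20$. With $s=w/w_0$, Eq. (7) gives

$$
v_+\,\rho\,d\rho=\frac{4\sin\Theta}{s^2+q^2/w_0^2}\,ds,\qquad \Theta=2\arctan\frac q2-4\arctan\frac qw .
$$

Put $\Theta_0=q(1-4/s)$, so that $|\Theta_0|\le3q$. The bounds $|x-\arctan x|\le|x|^3/3$ and $1-1/w_0\le q^2/4$ give $|\Theta-\Theta_0|\le29q^3/12$. Since $|\sin\Theta_0-\Theta_0|\le9q^3/2$, we have $|\sin\Theta-\Theta_0|<7q^3$. Replacing the denominator by $s^2$ changes $\Theta_0/(s^2+q^2/w_0^2)$ by at most $3q^3/s^2$. Therefore

$$
v_+\,\rho\,d\rho\le\Big[\frac{4q(s-4)}{s^3}+\frac{40q^3}{s^2}\Big]ds .
$$

Take $u=s^{-p}$ with $p>1/2$. Then $\int u_\rho^2\,\rho\,d\rho=p/(2p+1)$ and $\int u^2\rho\,d\rho=2w_0/[B^2(2p-1)]$. For $\alpha>0$, Eq. (20) yields

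$$
(M\Gamma)^2\ge\frac{2p-1}{200.125}\Big[\alpha\Big(\frac{0.4}{p+1}-\frac{0.205}{2p+1}\Big)-\frac p{2p+1}\Big].
\tag{24}
$$

For two of the couplings evolved in Ref. [7], this gives the following bounds.

| $\alpha$ | With the wall [7] | $p$ | Without the wall |
|---|---|---|---|
| $2.30$ | decaying | $2/3$ | $M\Gamma>0.010$ |
| $3.765$ | marginal | $1$ | $M\Gamma>0.028$ |

At the coupling identified there as critical, the untruncated black hole has an e-folding time shorter than $36M$.

### B. Parity-preserving scalarization

In the GB channel $P=0$ for every charge, spin and field strength, while $S>0$. Equations (10) and (12) give

$$
S=\frac2{B^4}\int_{w_0}^\infty\frac{(\mathrm{Re}\,\mathcal K)^2}{w-w_0}\,dw,
\tag{25}
$$

which is the integral of an explicit rational function. For $n=0$, put $x=w/w_0-1$. Then $k_\sigma=8B^2w_0^{-3}x(1-x)/(1+x)^5$, and

$$
S=\frac{32B^4}{w_0^6}\int_0^\infty\frac{x(1-x)^2}{(1+x)^{10}}\,dx=\frac{16B^4}{63\,w_0^6}.
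$$

For the Schwarzschild–Melvin black hole the theorem therefore reads

$$
\frac1{|\alpha_c|}=\frac{4B^2}{\sqrt{63}}\sqrt{\ln R}+O(1),\qquad 
\ln\frac1\Gamma=\frac{63}{16\,\alpha^2B^4}+O(1/|\alpha|).
\tag{26}
$$

Charge and spin change $S$ by a relative amount $O(q^2+n^2)$.

The GB$^+$ branch ($\alpha<0$) and the GB$^-$ branch ($\alpha>0$) obey the same leading law. The ratio of the magnitudes of their thresholds, which exceeds $400$ in Ref. [7], thus tends to one as $R\to\infty$. GB$^-$ instability also occurs for every $B\ne0$, including when the invariant is positive on the whole horizon. The criteria of Refs. [3,4] concern the near-horizon mechanism only, and the support from larger radii suggested in Ref. [7] is confirmed.

## V. Conclusion and outlook

For a massless scalar in the model (1), a magnetized Kerr–Newman black hole has no scalarization threshold outside the set (13). The condition $Q=-aMB$ in that set is also the one under which the ergoregion does not reach infinity [15]. A wall or a scalar mass restores a threshold, which vanishes logarithmically as the wall or mass is removed. Parity-violating couplings generically act at first order in $\alpha$. The GB coupling acts at second order, because its tube integral is exactly zero.

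These results are linear and hold in the decoupling limit. The instability statements hold whatever the behavior of modes with $m\ne0$, but the stability statements and upper bounds on $\Gamma$ concern $m=0$ only. The remainders in Eqs. (21) and (22) are not uniform as $B\to0$.

A vanishing threshold need not mean observable growth. At the $R\tilde R$ and GB$^+$ thresholds of Ref. [7], the leading exponents in Eq. (22) are about $64$ and $8\times10^4$. This suggests that those two numerical values remain useful as crossovers to a fast near-horizon instability. In the $F\tilde F$ channel, Eq. (24) shows that the tube already matters on ordinary simulation time scales.

The nonlinear end state remains open. Because the unstable region extends along the axis, it may be a scalarized flux tube, similar to those of Ref. [12], threading the black hole.
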